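\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Dividing the Dickson polynomial]{Dividing the Dickson polynomial for a short proof
of Kliem's bound in the Gr\"unbaum--Hadwiger--Ramos problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Kliem's theorem on hyperplane equipartitions:
if $1\le r\le 2^n$, then any $2^n+r$ masses in dimension $2^{n+k-1}+r$ can be cut
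simultaneously into $2^k$ equal parts by $k$ hyperplanes.

The classical obstruction for $j$ masses is the $j$-th power of a Dickson polynomial.
We show that exchanging two of the hyperplanes allows one linear factor of this power
to be cancelled. The bound is then read off from a geometric series.
Only textbook facts about Stiefel--Whitney classes and transversality are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k\ge2$ and $[k]=\{1,\dots,k\}$. The nonzero linear forms in $\F_2[x_1,\dots,x_k]$
are the sums $x_I=\sum_{i\in I}x_i$ with $\emptyset\ne I\subseteq[k]$.
Their product is the top \emph{Dickson polynomial} $D$.
We are interested in its powers with one linear factor removed:
\[
  D=\prod_{\emptyset\neq I\subseteq[k]}x_I,
  \qquad
  Q_j=\frac{D^j}{x_1+x_2}\quad(j\ge1).
\]
By a \emph{monomial of} a polynomial we mean one whose coefficient is nonzero.

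Removing the factor lowers the degree by only one, but it can nearly halve the largest
exponent of a monomial. For $k=3$, every monomial of $D^2$ has exponents $2,4,8$ in some
order. Yet $x_1^5x_2^4x_3^4$ is a monomial of $Q_2$, because
\[
  \frac{x_1^8x_2^2+x_1^2x_2^8}{x_1+x_2}
  =x_1^7x_2^2+x_1^6x_2^3+x_1^5x_2^4+x_1^4x_2^5+x_1^3x_2^6+x_1^2x_2^7 .
\]
In Section~\ref{Sec:Algebra} the same division gives the following.

\begin{theorem}\label{Thm:Monomial}
Let $k\ge2$ and $j=2^n+r$ with $n\ge0$ and $1\le r\le2^n$.
Then $Q_j$ has a monomial in which every exponent is at most $2^{n+k-1}+r$.
\end{theorem}

This is the only computation needed for the mass partition theorem to which we now turn.

\bigskip

We call a finite Borel measure on $\R^d$ a \emph{mass} if all affine hyperplanes are null
sets. We say that $k$ affine hyperplanes \emph{equipart} a mass if the $2^k$ orthants they
determine all have the same measure. The Gr\"unbaum--Hadwiger--Ramos problem asks for the
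least dimension $\Delta(j,k)$ in which any $j$ masses are equiparted by some common choice
of $k$ hyperplanes. Its history is surveyed in~\cite{BFHZ2018}.

The ham sandwich theorem \cite[Thm.~3.1.1]{Matousek} says that any $j$ masses on $\R^j$ have
a common bisecting hyperplane. Avis~\cite{Avis} and Ramos~\cite{Ramos} proved
$\Delta(j,k)\ge(2^k-1)j/k$. Mani-Levitska, Vre\'cica and \v{Z}ivaljevi\'c~\cite{Mani} showed
that $\Delta(j,k)\le d$ whenever $D^j$ has a monomial with all exponents at most~$d$.
They deduced that $\Delta(2^n+r,k)\le2^{n+k-1}+r$ for $0\le r<2^n$.
Kliem extended this inequality to $r=2^n$, which for large $k$ nearly halves the bound when
$j$ is a power of two.

\begin{theorem}[{Kliem \cite[Thm.~1.2]{Kliem}}]\label{Thm:Main}
For all integers $j,k\ge1$,
\[
  \Delta(j,k)\le\Big\lceil j+(2^{k-1}-1)\,2^{\lfloor\log_2(j-\frac12)\rfloor}\Big\rceil .
\]
That is,
\[
  \Delta(2^n+r,k)\le2^{n+k-1}+r\qquad\text{for } n\ge0 \text{ and } 1\le r\le2^n,
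\]
while $\Delta(1,1)\le1$ and $\Delta(1,k)\le2^{k-2}+1$ for $k\ge2$.
\end{theorem}

Several cases with $r=2^n$ are older. Hadwiger~\cite{Hadwiger} proved $\Delta(2,2)=3$.
For $k\le4$ these bounds were stated by Ramos~\cite{Ramos}, whose arguments are criticized
in~\cite{BFHZ2018} and defended in~\cite{VZ}. Blagojevi\'c, Frick, Haase and
Ziegler~\cite{BFHZ2016} proved them for $k=2$ and for $(j,k)=(2,3),(4,3)$.
The theorem is now known to be sharp in some cases where it exceeds the Avis--Ramos bound:
Sober\'on~\cite{Soberon} showed that $\Delta(1,4)=5$, and Frick~\cite{Frick} that
$\Delta(2^s-2,2)=3\cdot2^{s-1}-2$ for $s\ge3$.

To our knowledge, Kliem's is the only earlier proof of the whole theorem.
It uses relative equivariant obstruction theory on the cell decomposition of $(S^d)^{*k}$
constructed in~\cite{BFHZ2016}, evaluates the obstruction on masses along a moment curve,
and then determines the parity of the number of orbits of certain tuples of Gray codes.

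The proof given here needs none of these steps. Its new ingredient is
Proposition~\ref{Prop:Reduction}: \emph{for $j,k\ge2$, the criterion of~\cite{Mani} remains
true with $Q_j$ in place of $D^j$.} To see why, set aside one of the equations for an
equipartition. If that equation fails at every solution of the others, its sign couples the
orientations of the first two hyperplanes. Exchanging these hyperplanes then pairs off the
zeros of a generic section of a certain vector bundle, whereas the monomial of $Q_j$ forces
their number to be odd. Kliem's results on Gray codes are neither used nor reproved.

Some ingredients are borrowed. The test functions, and their use as ``shields'' against
coinciding hyperplanes, are due to Ramos~\cite{Ramos}; see also~\cite{VZ}.
Counting solutions modulo two up to permutations of the hyperplanes also underlies
\cite{BFHZ2016,Kliem,VZ}. For the approach through characteristic classes
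see~\cite{BC}. The exponents of the monomial in Section~\ref{Sec:Algebra} are Kliem's
transition counts for $j=2^{n+1}$, with one of them lowered by one.

Theorem~\ref{Thm:Monomial} and Proposition~\ref{Prop:Reduction} give
Theorem~\ref{Thm:Main} for $j,k\ge2$. We settle the other cases here.
The case $k=1$ is the ham sandwich theorem. For $j=1$ and $k\ge2$ we argue as Hadwiger and
Ramos did. Bisect the given mass on $\R^{2^{k-2}+1}$ by a hyperplane. Its restrictions to the
two sides are two masses, and by the case $n=0$, $r=1$ they are equiparted by $k-1$ further
hyperplanes.

\section{Dividing the Dickson polynomial}\label{Sec:Algebra}

\subsection{The Dickson polynomial}
We recall a classical identity of Moore~\cite{Moore}, together with its proof.

\begin{lemma}\label{Lem:Moore}
In $\F_2[x_1,\dots,x_k]$ we have
\[
  D=\sum_{\sigma\in\sym_k}x_{\sigma(1)}\,x_{\sigma(2)}^2\cdots x_{\sigma(k)}^{2^{k-1}} .
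\]
\end{lemma}

\begin{proof}
The right side is the determinant of the matrix with rows
$(x_i,x_i^2,x_i^4,\dots,x_i^{2^{k-1}})$, $i\in[k]$. Squaring is additive, so the rows indexed
by a nonempty set $I$ add up to $(x_I,x_I^2,x_I^4,\dots,x_I^{2^{k-1}})$. Hence $x_I$ divides
the determinant. The $x_I$ are pairwise coprime, so $D$ divides it too.
Both sides are nonzero of degree $2^k-1$, and therefore they are equal.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Monomial}}
Put $m=2^n$ and $e=2^{k-1}m+m$. Since $2m$ is a power of two, Lemma~\ref{Lem:Moore} gives
\[
  D^{2m}=\sum_{\sigma\in\sym_k}x_{\sigma(1)}^{2m}\,x_{\sigma(2)}^{4m}\cdots x_{\sigma(k)}^{2^km}.
\]
Regard this as a polynomial in $x_3,\dots,x_k$ over $\F_2[x_1,x_2]$, and let
$y=\prod_{i=3}^k x_i^{2^{i-1}m}$, so that $y=1$ if $k=2$.
Of the exponents $2m,4m,\dots,2^km$, the monomial $y$ uses all but the first and the last.
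Its coefficient in $Q_{2m}$ is therefore
\[
  \frac{x_1^{2^km}x_2^{2m}+x_1^{2m}x_2^{2^km}}{x_1+x_2}
  =\sum_{a=2m}^{2^km-1}x_1^{a}\,x_2^{2e-1-a}.
\]
As $k\ge2$, we have $2m\le e\le2^km-1$. So $x_1^ex_2^{e-1}y$ is a monomial of $Q_{2m}$, and all
its exponents are at most~$e$.

For $j=m+r$ we have $Q_{2m}=Q_j\,D^{m-r}$. Thus $x_1^ex_2^{e-1}y$ is the product of a monomial
of $Q_j$ and a monomial of $D^{m-r}$. The second factor is divisible by
$(x_1\cdots x_k)^{m-r}$, so every exponent of the first is at most
$e-(m-r)=2^{n+k-1}+r$. \qed

\medskip

The last step is an algebraic form of Matschke's inequality
$\Delta(j,k)\le\Delta(j+1,k)-1$ from~\cite{Matschke}. It is used for a related polynomial
in~\cite[Sec.~2]{FKM}.

\section{Reduction to the divided polynomial}\label{Sec:Reduction}

Let $d\ge1$ and $k\ge2$. The group $A=\{\pm1\}^k$ acts freely on $X=(S^d)^k$ by
$\eps v=(\eps_1v_1,\dots,\eps_kv_k)$, with quotient $M=(\R\mathrm{P}^d)^k$.
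For $\emptyset\ne I\subseteq[k]$ write $\eps_I=\prod_{i\in I}\eps_i$.
Let $L_I=(X\times\R)/A$ be the line bundle over $M$ obtained by letting $\eps$ act on $\R$ as
multiplication by~$\eps_I$. It is the tensor product of the tautological line bundles of the
factors indexed by~$I$.

All vector bundles below are real and smooth, and sections are continuous.
We use three standard facts; see \cite{Hirsch,MS}.
\begin{itemize}
\item[(T1)] We have $H^*(M;\F_2)=\F_2[x_1,\dots,x_k]/(x_1^{d+1},\dots,x_k^{d+1})$, with
  $w_1(L_I)=x_I$. The top Stiefel--Whitney class of a direct sum of line bundles is the
  product of their first Stiefel--Whitney classes.
\item[(T2)] Let $E$ be a bundle of rank $kd=\dim M$ over $M$. If a section of $E$ is smooth
  and transverse to the zero section near each of its zeros, then the number of its zeros is
  congruent to $\langle w_{kd}(E),[M]\rangle$ modulo~$2$.
\item[(T3)] A section of a vector bundle over a smooth manifold can be approximated, uniformly
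  on any given compact set, by smooth sections transverse to the zero section.
\end{itemize}

The first lemma says that a free symmetry makes the number of zeros even, even if the symmetry
is defined only near the zeros.

\begin{lemma}\label{Lem:Pairing}
Let $s$ be a section of a bundle $E$ of rank $kd$ over $M$, and let $U\subseteq M$ be an open
set containing all zeros of $s$. Suppose that $E|_U$ and $s|_U$ are the pullbacks of a bundle
$E'$ and a section $s'$ along a smooth double covering $\pi\colon U\to U'$.
Then $w_{kd}(E)=0$.
\end{lemma}

\begin{proof}
The zero set of $s'$ is compact, being the image of the zero set of $s$. Choose a compactly
supported continuous function $\rho\colon U'\to[0,1]$ that equals $1$ on an open neighbourhood
$W$ of this set. Fix a metric on $E'$. The section $s'$ has no zero on the compact set
$K=\supp\rho\setminus W$. By (T3) there is a smooth section $t$ of $E'$, transverse to the
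zero section, with $|t-s'|<|s'|$ on~$K$.

The section $s''=s'+\rho\,(t-s')$ equals $t$ on $W$ and has no zero outside $W$. Its zeros are
isolated and form a closed subset of $\supp\rho$, so there are finitely many.
The pullback $\pi^*s''$ agrees with $s$ outside the compact set $\pi^{-1}(\supp\rho)$, so it
extends by $s$ to a section of $E$ over $M$. This section is smooth and transverse near its
zeros, and it has twice as many zeros as $s''$. Now apply (T2).
\end{proof}

Next we write down the equations for an equipartition. Let $\mu_1,\dots,\mu_j$ be masses on
$\R^d$. A zero mass imposes no condition and may be replaced by any other, so we may assume
that all $\mu_\ell$ are probability measures. For $\ell\in[j]$ and
$\emptyset\ne I\subseteq[k]$ define
\[
  f_{\ell,I}\colon X\to\R,\qquad
  f_{\ell,I}(v)=\int_{\R^d}\prod_{i\in I}\sgn\langle v_i,(1,p)\rangle\,d\mu_\ell(p).
\]
Let $\tau$ be the transposition of $1$ and $2$. It acts on subsets of $[k]$, and it acts on
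$X$ by exchanging $v_1$ and~$v_2$.

\begin{lemma}\label{Lem:Test}
The functions $f_{\ell,I}$ are continuous and have the following properties.
\begin{enumerate}
\item\label{Test:Symmetry} $f_{\ell,I}(\eps v)=\eps_If_{\ell,I}(v)$ for $\eps\in A$, and
  $f_{\ell,I}(\tau v)=f_{\ell,\tau I}(v)$.
\item\label{Test:Shield} If $v_1=\pm v_2$, then $f_{\ell,\{1,2\}}(v)=\pm1$ for every $\ell$.
\item\label{Test:Zero} If all $f_{\ell,I}$ vanish at $v$, then the sets
  $H_i=\{p\in\R^d:\langle v_i,(1,p)\rangle=0\}$, $i\in[k]$, are hyperplanes that equipart
  every $\mu_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $v\in X$, each $H_i$ is a hyperplane or empty, and hence a null set.
Continuity follows by dominated convergence, and \eqref{Test:Symmetry} and \eqref{Test:Shield}
follow from the definition. For \eqref{Test:Zero}, put
$h_i(p)=\sgn\langle v_i,(1,p)\rangle$. For $\eps\in A$, the orthant on which $h_i=\eps_i$ for
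all $i$ has measure
\[
  \int_{\R^d}\prod_{i=1}^k\frac{1+\eps_ih_i}{2}\,d\mu_\ell
  =2^{-k}\Big(1+\sum_{I\ne\emptyset}\eps_If_{\ell,I}(v)\Big)=2^{-k}.
\]
In particular each $h_i$ takes both signs, so no $H_i$ is empty.
\end{proof}

\begin{proposition}\label{Prop:Reduction}
Let $j,k\ge2$ and $d\ge1$. Suppose that $Q_j$ has a monomial $x_1^{a_1}\cdots x_k^{a_k}$ with
$a_i\le d$ for all $i$. Then any $j$ masses on $\R^d$ are simultaneously equiparted by some
$k$ hyperplanes.
\end{proposition}

\begin{proof}
We set aside the function $\varphi=f_{1,\{1,2\}}$. Let $P$ be the set of all the other pairs
$(\ell,I)$. Then $Q_j=\prod_{(\ell,I)\in P}x_I$, and so $|P|=a_1+\dots+a_k$. The bundle
\[
  E=\bigoplus_{(\ell,I)\in P}L_I\ \oplus\ \bigoplus_{i=1}^kL_{\{i\}}^{\oplus(d-a_i)}
\]
has rank $kd$. The only monomial of degree $kd$ that is nonzero in $H^*(M;\F_2)$ is
$(x_1\cdots x_k)^d$. Hence (T1) and the hypothesis give
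\begin{equation}\label{Eq:Top}
  w_{kd}(E)=Q_j\cdot x_1^{d-a_1}\cdots x_k^{d-a_k}=(x_1\cdots x_k)^d\ne0 .
\end{equation}

Write $E=(X\times V)/A$, where $V=\R^P\oplus\R^{kd-|P|}$ has one coordinate for each line
bundle in the sum, and $\eps$ multiplies a coordinate belonging to $L_I$ by $\eps_I$.
By Lemma~\ref{Lem:Test}\,\eqref{Test:Symmetry} the map
\[
  F\colon X\to V,\qquad F(v)=\big((f_{\ell,I}(v))_{(\ell,I)\in P},\ 0\big),
\]
is $A$-equivariant, so it defines a section $s$ of $E$.

Assume that the masses have no common equipartition. We check the hypotheses of
Lemma~\ref{Lem:Pairing} for the image $U\subseteq M$ of the open set
\[
  Y=\{v\in X:\ \varphi(v)>0,\ v_1\ne\pm v_2\}.
\]

\emph{The open set $U$ contains all zeros of $s$.}
Let $F(v)=0$. Then $\varphi(v)\ne0$ by Lemma~\ref{Lem:Test}\,\eqref{Test:Zero}.
Since $j\ge2$, the pair $(2,\{1,2\})$ lies in $P$, so $v_1\ne\pm v_2$ by
Lemma~\ref{Lem:Test}\,\eqref{Test:Shield}. Hence either $v$ or $(-v_1,v_2,\dots,v_k)$ lies
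in~$Y$.

\emph{Over $U$, the bundle and the section descend along a double covering.}
The subgroup $B=\{\eps\in A:\eps_1=\eps_2\}$ preserves $Y$. Every other element of $A$ reverses
the sign of $\varphi$ and so maps $Y$ into its complement. Therefore
\[
  U=Y/B,\qquad E|_U=(Y\times V)/B .
\]
The transposition $\tau$ preserves $Y$ and $P$, since it fixes the set $\{1,2\}$.
Let $\tau$ act on $V$ by exchanging the coordinates $(\ell,I)$ and $(\ell,\tau I)$ of $\R^P$
and fixing $\R^{kd-|P|}$ pointwise. Then $F(\tau v)=\tau F(v)$ by
Lemma~\ref{Lem:Test}\,\eqref{Test:Symmetry}.
For $\eps\in B$ we have $\eps_{\tau I}=\eps_I$ for all $I$, so $\tau$ commutes with $B$ both on
$Y$ and on $V$. Thus $G=B\times\langle\tau\rangle$ acts smoothly on $Y$ and linearly on $V$,
and $F|_Y$ is $G$-equivariant.

The action of $G$ on $Y$ is free, because $B$ acts freely and $\eps\tau v=v$ would force
$v_1=\pm v_2$. So $Y/B\to Y/G$ is a smooth double covering. Along it, $E|_U$ and $s|_U$ are the
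pullbacks of the bundle $(Y\times V)/G$ and of the section induced by $F|_Y$.

Lemma~\ref{Lem:Pairing} now gives $w_{kd}(E)=0$, which contradicts~\eqref{Eq:Top}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $j,k\ge2$ and write $j=2^n+r$ with $1\le r\le2^n$. By Theorem~\ref{Thm:Monomial},
Proposition~\ref{Prop:Reduction} applies with $d=2^{n+k-1}+r$.
The cases $k=1$ and $j=1$ follow as explained at the end of the introduction.
\end{proof}

\end{document}
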